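\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Ex}{\mathbf{E}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Li}{Li}

\begin{document}
\title{A Brun-type bound for primes in orbits of $z^d+c$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f(z)=z^d+c$ have infinite critical orbit over a global field $K$. Hamblen, Jones, and Madhu proved that the primes dividing an orbit of $f$ have density zero, provided $K$ contains the $d$th roots of unity and one of two further conditions holds. We replace these hypotheses by the weaker one that the iterates of $f$ have boundedly many irreducible factors. We then show that, apart from the primes modulo which $f$ is a permutation, only $O(x/(\log x)^2)$ primes of norm at most $x$ divide a given orbit. In particular, the sum of their reciprocal norms converges. The proof combines an independence theorem for thin sets of iterated preimages with a sieve that avoids the splitting fields of the iterates. Over number fields the stated bound uses the recently announced zero-free half-plane for Dedekind zeta functions; without it we obtain $O(x/(\log x\log\log x))$.
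\end{abstract}

\maketitle

\section{Introduction}

Fix a global field $K$, an integer $d\geq 2$ not divisible by the characteristic of $K$, and a polynomial $f(z)=z^d+c\in K[z]$. Write $f^n$ for the $n$-fold composite of $f$, and $O_f(a_0)=\{f^n(a_0):n\geq 0\}$. A \emph{prime} of $K$ will mean a non-archimedean place $\q$, with normalized valuation $v_\q$ and residue field $k_\q$ of order $N(\q)$. For $a_0,b\in K$ put
\[P_f(a_0,b)=\{\q : 0<v_\q(f^n(a_0)-b)<\infty\text{ for some }n\geq 0\}.\]
Thus $P_f(a_0):=P_f(a_0,0)$ is the set of primes dividing the orbit of $a_0$.

Hamblen, Jones, and Madhu \cite[Theorem 1]{HJM} proved that $P_f(a_0)$ has density zero when $O_f(0)$ is infinite, $K$ contains a primitive $d$th root of unity, and one of two conditions holds. The first is that $v_\p(c)>0$ for some $\p\nmid d$. The second is that $d$ is prime and certain values along the critical orbit are not $d$th powers. Our aim is to replace density zero by a saving of a full factor of $\log x$, over an arbitrary ground field and under a weaker hypothesis.

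Following \cite{JL}, call $(f,b)$ \emph{eventually stable} if the number of irreducible factors of $f^n(z)-b$ over $K$ is bounded independently of $n$. It is shown in \cite{HJM} that each of the two conditions above makes $(f,0)$ eventually stable. Put
\[e(\q)=\gcd(d,N(\q)-1).\]
If $c$ is integral at $\q$, then $e(\q)=1$ exactly when $f$ permutes $k_\q$. Every residue is then periodic, so these primes all divide an infinite critical orbit, and they must be set aside. We write $h$ for the logarithmic Weil height.

\begin{theorem}\label{main}
Let $b\in K$. Suppose that $O_f(0)$ is infinite and $(f,b)$ is eventually stable. Then for all $a_0\in K$ and $x\geq 3$,
\[\#\{\q\in P_f(a_0,b): e(\q)>1,\ N(\q)\leq x\}\ll \frac{x}{(\log x)^2}+h(a_0)\sqrt{x},\]
where the implied constant depends only on $K$, $f$, and $b$.
\end{theorem}

When $K$ is a number field, the proof uses the following recent result.
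\begin{itemize}
\item[(Z)] \emph{There is an absolute constant $\theta\in[1/2,1)$ such that no Dedekind zeta function of a number field vanishes in $\operatorname{Re}s>\theta$.}
\end{itemize}
This extends the quasi-Riemann hypothesis of \cite{OAI}. It is due to Cureton and Thorner \cite{CT}, with $\theta=31/32$; we take the statement from Liu \cite{Liu}, whose main theorem is of the same form. Since these papers are preprints, we isolate their role. Statement (Z) enters only in Lemma \ref{pit}, and it is not needed for function fields. \emph{Without} (Z), we prove Theorem \ref{main} for number fields with $\log x\log\log x$ in place of $(\log x)^2$. The densities asserted below therefore do not depend on (Z).

If $K$ contains a primitive $p$th root of unity for a single prime $p\mid d$, then $e(\q)>1$ for all but finitely many $\q$. Partial summation then gives an analogue of Brun's theorem on twin primes.

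\begin{corollary}\label{brun}
In Theorem \ref{main}, suppose also that $d$ is even, or more generally that $K$ contains a primitive $p$th root of unity for some prime $p\mid d$. Then
\[\sum_{\q\in P_f(a_0,b)}\frac{1}{N(\q)}<\infty.\]
\end{corollary}

By \cite[Theorem 5]{HJM}, the pair $(f,0)$ is eventually stable whenever $c\neq0$ and $v_\p(c)>0$ for some prime $\p$, which is allowed to divide $d$. So with $b=0$, Theorem \ref{main} applies to every non-constant $c$ in a function field. In a number field it applies whenever $O_f(0)$ is infinite and $1/c$ is not an algebraic integer. Over $\Q$ it gives the following.

\begin{corollary}\label{overQ}
Let $d\geq 2$, and let $c\in\Q$ be neither zero nor the reciprocal of an integer, with $(d,c)\neq(2,-2)$.
\begin{itemize}
\item[(1)] If $d$ is even and $a_0\in\Q$, then $O(x/(\log x)^2)$ primes $q\leq x$ belong to $P_f(a_0)$.
\item[(2)] For every $d$,
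\[\#\{q\in P_f(0):q\leq x\}=\frac{x}{\log x}\prod_{p\mid d}\frac{p-2}{p-1}+O\Big(\frac{x}{(\log x)^2}\Big).\]
\end{itemize}
\end{corollary}

The density in (2) was found in \cite{HJM} for prime $d$ and integral $c$. Hindes \cite{Hindes} obtained it for all non-zero rational $c$ and all large prime $d$, assuming the $abc$ conjecture. Radi \cite{Radi} found the same product as the fixed-point proportion of the iterated Galois group with a transcendental base point.

The quantitative question goes back to Odoni \cite{Odoni}. He showed that $O(x/(\log x\log\log\log x))$ primes up to $x$ divide a term of Sylvester's sequence $2,3,7,43,\dots$, defined by $w_{n+1}=w_n^2-w_n+1$. Because $b$ is arbitrary, Theorem \ref{main} covers this sequence too.

\begin{corollary}\label{sylvester}
The number of primes $q\leq x$ dividing a term of Sylvester's sequence is $O(x/(\log x)^2)$, and the sum of the reciprocals of these primes converges.
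\end{corollary}

We deduce Theorem \ref{main} from a two-sided estimate. Let $R_n$ be the set of primes $\q$ such that $b$ and $c$ are integral at $\q$, $e(\q)>1$, and $f^n(z)=b$ has a solution in $k_\q$. Let $R_n(x)$ be the number of these with $N(\q)\leq x$.

\begin{theorem}\label{depth}
Under the hypotheses of Theorem \ref{main}, there is $\kappa>0$ such that
\[R_n(x)\asymp\frac{x}{n\log x}\]
uniformly for all large $x$ and $1\leq n\leq\kappa\log x$. For number fields, the range $1\leq n\leq\kappa\log\log x$ does not require {\rm (Z)}.
\end{theorem}

We have not been able to remove the hypothesis of eventual stability. For $b=0$ this leaves open some cases in which $K$ is a number field and $1/c$ is an algebraic integer; see \cite{DeMark,Hindes,JL} for partial results there. Nor do we claim that the bound in Theorem \ref{main} is the true order of magnitude. Theorem \ref{depth} shows only that nothing better follows from the solvability of $f^n(z)=b$ with $n\leq\kappa\log x$.

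Here is the plan of the proof. The method of \cite{Odoni,quaddiv,HJM} applies Chebotarev's theorem to the splitting field of $f^n(z)-b$. The degree of that field is typically doubly exponential in $n$, which is too large for Theorem \ref{depth} even under the Riemann hypothesis. We use instead the fields generated by \emph{thin} subtrees of the tree of preimages of $b$, meaning those with at most three vertices on each level. In Section \ref{base} we move to a convenient base point. In Section \ref{indep} we show that thin subtrees then generate fields of the largest possible degree. This needs neither primitive prime divisors nor maximality of the Galois group at any level. In Section \ref{process} we bound the event that an automorphism fixes a vertex of level $n$ by a combination of events involving only thin subtrees. Section \ref{count} counts primes and proves Theorems \ref{main} and \ref{depth}, and Section \ref{rational} treats $K=\Q$.

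Several ideas here have precedents. The use of Kummer theory and of points on superelliptic curves follows \cite{Stoll,quaddiv,HJM}. Heath-Brown \cite{HB} studied iteration over finite fields through moments of the number of preimages. Bounding an event between polynomials of low degree is the standard way to exploit limited independence \cite{BGP}, and class functions of small complexity were used in Chebotarev's theorem by Bella\"iche \cite{Bel}.

\section{Choosing the Base Point}\label{base}

From now on we assume that $O_f(0)$ is infinite, so that the points $f^m(0)$ are distinct. Let $K^s$ be a separable closure of $K$. It contains the group $\mu_d$ of $d$th roots of unity, and all iterated preimages under $f$ of elements of $K$.

\begin{definition}\label{adm}
An element $b\in K$ is \emph{admissible over $K$} if, for every $m\geq1$ and every prime number $p\mid d$, we have $f^m(0)\neq b$ and there is a prime $\p$ of $K$ such that
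\begin{itemize}
\item[(i)] $b$ and $c$ are integral at $\p$, and $d$ and $f^i(b)-b$ for $i=1,2,3$ are units at $\p$;
\item[(ii)] $p\nmid v_\p(f^m(0)-b)$.
\end{itemize}
\end{definition}

\begin{lemma}\label{dioph}
Let $g\in K[z]$ be non-constant with $g\circ f^3$ separable, let $S$ be a finite set of primes, and let $p\mid d$ be prime. For all large $m$ we have $g(f^m(0))\neq0$, and there is $\p\notin S$ with $p\nmid v_\p(g(f^m(0)))$.
\end{lemma}

\begin{proof}
The first assertion is clear. Only finitely many classes in $K^*/K^{*p}$ have all their valuations outside $S$ divisible by $p$. So if the second assertion fails for infinitely many $m$, then for some $u\in K^*$ the curve
\[C:\ uY^p=g(f^3(X))\]
has infinitely many $K$-points, with $X=f^{m-3}(0)$. This curve is geometrically irreducible. It is a tame cyclic cover of the line with at least $8$ branch points, so its genus is at least $2$. For number fields this contradicts Faltings' theorem \cite{Faltings}.

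Let $K$ be a function field, and let $k$ be the algebraic closure of its field of constants. Then $c\notin k$, because $O_f(0)$ is infinite. By Samuel's theorem \cite{Samuel}, a curve of genus at least $2$ with infinitely many $K$-points becomes isomorphic over $\overline K$ to a curve defined over $k$. The automorphisms of the latter curve are defined over $k$, and hence so are its quotient by $\mu_p$ and the branch points of the quotient map. Therefore all cross-ratios of roots of $g\circ f^3$ lie in $k$.

For $i=1,2,3$ let $\Omega_i$ be the set of roots of $g\circ f^i$. It is stable under $\mu_d$, and by separability it does not contain $0$. Fix $1\neq\zeta\in\mu_d$. If $y,y'\in\Omega_3$ and $t=y/y'\notin\mu_d$, then one cross-ratio of $y,\zeta y,y',\zeta y'$ is
\[\frac{\zeta(t-1)^2}{(t-\zeta)(\zeta t-1)},\]
and so $t\in k$. Thus all ratios of elements of $\Omega_3$ lie in $k$. For $y\in\Omega_2$, the quotient $(\zeta y-c)/(y-c)$ is the $d$th power of such a ratio, whence $y\in k^*c$. Now all ratios of elements of $\Omega_2$ lie in $k$, and the same argument gives $\Omega_1\subset k^*c$. Taking $y=\lambda c\in\Omega_2$, we get $\lambda^dc^d+c\in kc$ with $\lambda\in k^*$. This forces $c\in k$, a contradiction.
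\end{proof}

\begin{theorem}\label{reduce}
If $(f,b)$ is eventually stable, then there is $j\geq0$ such that every $\beta\in f^{-j}(b)$ is admissible over $K(\beta)$.
\end{theorem}

\begin{proof}
The point $b$ is not periodic: if $f^r(b)=b$ with $r\geq1$, then $f^{ir}(z)-b$ properly divides $f^{(i+1)r}(z)-b$ for every $i$. Hence the set $S$ of primes at which (i) fails for $b$ is finite.

The number of Galois orbits on $f^{-i}(b)$ is non-decreasing and bounded. Moreover $b$ occurs at most once in the sequence $f^m(0)$. So there is $j_0$ such that for $i\geq j_0$ the number of orbits is constant and $f^{-i}(b)$ is disjoint from $O_f(0)$. Let $g$ be the minimal polynomial of an element of $f^{-j_0}(b)$. The finite critical values of $f^i$ lie in $O_f(0)$, so $g\circ f^i$ is separable for each $i\geq0$. Its roots form one orbit, so it is irreducible. If $\beta$ is one of these roots, then
\[N_{K(\beta)/K}(f^m(0)-\beta)=g(f^{i+m}(0)).\]

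By Lemma \ref{dioph} we can fix $i$ so large that, for each of the finitely many $g$, each $p\mid d$, and each $m\geq1$, this norm is non-zero and has valuation prime to $p$ at some $\p\notin S$. Then $f^m(0)-\beta$ has valuation prime to $p$ at some prime of $K(\beta)$ above $\p$. Condition (i) holds for $\beta$ at that prime, since $\beta$ is integral there and $f^r(\beta)\equiv\beta$ would imply $f^r(b)\equiv b$. Take $j=j_0+i$.
\end{proof}

\section{Independence Results}\label{indep}

In this section and the next, $b$ is admissible over $K$. Put $E=K(\mu_d)$ if $K$ is a number field, and $E=K\overline{\F}_q$ if $K$ is a function field with field of constants $\F_q$. In both cases $\mu_d\subset E$.

Let $T=\bigsqcup_{n\geq0}f^{-n}(b)$ be the tree with root $b$ in which the parent of $y$ is $f(y)$. Its $n$th \emph{level} is $f^{-n}(b)$. No vertex equals $c$, so each vertex $u$ has $d$ children, namely the $d$th roots of $u-c$.

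A subset of $T$, possibly empty, is \emph{closed} if it contains the parent of each of its non-root elements. It is \emph{thin} if it is finite, closed, and has at most three vertices on each level. Let $A$ be finite and closed. A \emph{leaf} of $A$ is an element with no child in $A$. Let $\partial A$ be the set of children of elements of $A$ that are not themselves in $A$, with the convention $\partial\emptyset=\{b\}$. Let $E_A$ be the field generated over $E$ by all children of elements of $A$. If $u$ is a leaf of $A$, then
\[E_A=E_{A\setminus\{u\}}(\sqrt[d]{u-c}).\]
Hence $[E_A:E]\leq d^{\#A}$, and we call $A$ \emph{free} if equality holds. Closed subsets of free sets are free.

\begin{theorem}\label{free}
Every thin subset of $T$ is free.
\end{theorem}

For a field $L\supseteq E$ and a prime $p\mid d$, we call elements of $L^*$ \emph{$p$-independent in $L$} if they are linearly independent in the $\F_p$-vector space $L^*/\pm L^{*p}$. We use the following form of Kummer theory.
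\begin{itemize}
\item[(K)] If $\alpha_1,\dots,\alpha_k$ are $p$-independent in $L$ for every prime $p\mid d$, then their $d$th roots generate an extension of degree $d^k$.
\end{itemize}
Indeed, the Galois group embeds in $\mu_d^k$. A proper subgroup is killed by a character of prime order $p$, and such a character exhibits a non-trivial product of the $\alpha_i$ as a $p$th power.

For $y\in T$ and $r\geq0$ put $\delta_r(y)=f^{r+1}(0)-y$, which is non-zero by admissibility. Then
\begin{equation}\label{norm}
\delta_0(u)=-(u-c),\qquad \prod_{f(y)=u}\delta_r(y)=\delta_{r+1}(u).
\end{equation}
All the arithmetic needed for Theorem \ref{free} is in the next lemma.

\begin{lemma}\label{local}
Let $y$ be a vertex of level $n$. Put $\Sigma=\mu_dy$ if $n\geq1$, and $\Sigma=\{b\}$ if $n=0$. Then $[E(y):E]=d^n$, and the elements $\delta_r(y')$ with $y'\in\Sigma$ and $0\leq r\leq2$ are $p$-independent in $E(y)$ for every prime $p\mid d$.
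\end{lemma}

\begin{proof}
By (K), the two assertions on level $n$ imply the first on level $n+1$. So we may assume the first and prove the second. Fix $p$, $r$, and $y'$. Since $f^n(z)-b$ is irreducible over $E$,
\[N_{E(y)/E}\,\delta_r(y')=f^{n+r+1}(0)-b.\]
Take $\p$ as in Definition \ref{adm} with $m=n+r+1$. It is unramified in $E$. Hence some normalized discrete valuation $w$ of $E(y)$ above $\p$ satisfies $p\nmid w(\delta_r(y'))$. The elements in our list are integral at $w$, so $y'\equiv f^{r+1}(0)$ modulo $w$.

It suffices to show that every other $\delta_s(y'')$ in the list is a unit at $w$. Suppose instead that $y''\equiv f^{s+1}(0)$. If $s\neq r$, applying $f^n$ gives $f^{n+r+1}(0)\equiv b\equiv f^{n+s+1}(0)$, so $f^{|r-s|}(b)\equiv b$. If $s=r$, then $y''=\zeta y'\equiv y'$ with $1\neq\zeta\in\mu_d$, and so $y'\equiv0$. Then $f^{r+1}(0)\equiv0$ and $b\equiv f^n(0)$, whence $f^{r+1}(b)\equiv b$. Both conclusions contradict (i).
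\end{proof}

Fix a prime $p\mid d$. A \emph{relation} on a finite closed set $A$ is a non-zero, finitely supported function $\rho:\partial A\times\Z_{\geq0}\to\F_p$ such that
\begin{equation}\label{rel}
\prod_{y,r}\delta_r(y)^{\rho(y,r)}\in\pm E_A^{*p}.
\end{equation}
The \emph{depth} of $\rho$ at $y$ is the largest $r$ with $\rho(y,r)\neq0$, or $-1$ if there is none. The depth of $\rho$ is the maximum over $y$. We call $\rho$ \emph{local} if it is supported on the children of a single leaf of $A$.

\begin{lemma}\label{prune}
Let $A$ be free, let $\rho$ be a relation on $A$, let $u$ be a leaf of $A$, and put $A'=A\setminus\{u\}$. Let $t\geq-1$ be the largest depth of $\rho$ at a child of $u$. Then one of the following holds.
\begin{itemize}
\item[(a)] There is a relation on $A$ of depth at most $t$, supported on the children of $u$.
\item[(b)] The depth of $\rho$ is $t$ at every child of $u$, and there is a relation on $A'$ that agrees with $\rho$ on $\partial A'\setminus\{u\}$ and has depth at most $t+1$ at $u$.
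\end{itemize}
\end{lemma}

\begin{proof}
The extension $E_A/E_{A'}$ is cyclic of degree $d$. A generator $\tau$ of its Galois group permutes the children of $u$ cyclically and fixes the other elements of $\partial A$. Applying $\tau$ to \eqref{rel} gives a second relation. If it differs from $\rho$, then the difference is a relation as in (a).

Otherwise $\rho(y,r)$ has the same value $\rho_r$ for all children $y$ of $u$. Choose the exponents in \eqref{rel} from $\{0,\dots,p-1\}$. By \eqref{norm}, the children of $u$ contribute $\prod_r\delta_{r+1}(u)^{\rho_r}$, so the whole product $\alpha$ lies in $E_{A'}$. One of $\pm\alpha$ has a $p$th root in $E_A$, and the only subextension of degree $p$ of $E_A/E_{A'}$ is generated by $\sqrt[p]{u-c}$. Hence $\alpha\,\delta_0(u)^i\in\pm E_{A'}^{*p}$ for some $i$. Put $\rho'(u,0)=i$ and $\rho'(u,r+1)=\rho_r$, and let $\rho'$ agree with $\rho$ elsewhere on $\partial A'$. Then $\rho'\neq0$, so it is a relation as in (b).
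\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
We show by induction on $\#A$ that a thin set $A$ is free and, for each $p\mid d$, carries no local relation of depth at most $1$. There is nothing to prove for $A=\emptyset$.

The set $\{b\}$ is free by Lemma \ref{local}. If $\#A>1$, let $u$ be the parent of a vertex of $A$ of maximal level, and let $B$ be the set of children of $u$ in $A$. Then $A\setminus B$ is thin and has $u$ as a leaf. By induction it is free, and the elements $y-c$ with $y\in B$ are $p$-independent in $E_{A\setminus B}$ for all $p\mid d$. So $A$ is free by (K).

Now suppose that $A$ carries a relation of depth at most $1$ supported on the children of a leaf $u$. Let $P$ be the path from $b$ to $u$, endpoints included. We delete the vertices of $A$ one at a time, applying Lemma \ref{prune} at each step.

First delete the vertices of $A\setminus P$ in order of decreasing level, so that each is a leaf when it is deleted. We claim that each successive set carries a relation that is unchanged on the children of $u$ and has the following property at every other boundary vertex $y$.
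\begin{itemize}
\item[$(*)$] If the depth at $y$ is $t\geq0$, then all $d^t$ descendants of $y$ lying $t$ levels below $y$ belong to $A$.
\end{itemize}
This holds vacuously at the start. Since $d^2>3$ and $A$ is thin, any such relation has depth at most $1$. Alternative (a) cannot occur at the first deletion, where $t=-1$. It cannot occur at a later one, by the inductive hypothesis. So (b) holds, and it remains to check $(*)$ at the deleted vertex $u'$. All descendants $t+1$ levels below $u'$ belong to $A$: for $t=-1$ this says $u'\in A$, and for $t\geq0$ it follows from $(*)$ at the children of $u'$. As $A$ is closed, the same holds for fewer levels. This proves the claim, and leaves us with a relation on $P$ of depth at most $1$.

Next delete the vertices of $P$, beginning with $u$. We maintain a relation whose depth is at most $1$ at boundary vertices outside $P$, and at most $2$ at the boundary vertex in $P$, if there is one. The field attached to a non-empty path is $E(y)$, where $y$ is any child of its last vertex. So Lemma \ref{local} excludes (a). In (b) we have $t\leq1$, because the deleted vertex has a child outside $P$. Thus the bounds on the depth persist. We end with a relation of depth at most $2$ on the empty set, contrary to Lemma \ref{local} with $n=0$.
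\end{proof}

\begin{remark}
Theorem \ref{free} takes the place of the maximality criterion \cite[Lemma 23]{HJM}. This matters when $d$ is not a prime power, since the lemma on invariant vectors \cite[Lemma 24]{HJM} behind that criterion can then fail. For $d=6$, let $\Z/2\Z$ act on $\Z/3\Z$ by $-1$.
\end{remark}

\section{The Galois Process on Thin Trees}\label{process}

\subsection{Comparison with a branching process}
Let $G=\Gal(K^s/K)$ and $\Gamma=\Gal(K^s/E)$. For $\sigma\in G$, the set $F(\sigma)$ of vertices fixed by $\sigma$ is closed and contains $b$. The sizes of its levels form the Galois process of \cite{quaddiv,HJM}. Let $e(\sigma)$ be the number of elements of $\mu_d$ fixed by $\sigma$. This divisor of $d$ depends only on the coset $\sigma\Gamma$. We give each coset its $\Gamma$-invariant probability measure.

For $e\mid d$, define a random closed set $\mathcal F_e\subset T$ as follows. The root is kept. The children of a kept vertex fall into $d/e$ cosets of $\mu_e$. At most one of these cosets is kept, each with probability $1/d$, and the choices at different vertices are independent. Thus $\mathcal F_e$ is a Galton--Watson tree in which a vertex has $e$ children with probability $1/e$, and none otherwise.

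\begin{lemma}\label{compare}
Let $\sigma$ be a random element of a coset $\sigma_0\Gamma$, and put $e=e(\sigma_0)$. For every thin set $B$, the events $B\subset F(\sigma)$ and $B\subset\mathcal F_e$ have the same probability.
\end{lemma}

\begin{proof}
If two siblings in $B$ have ratio outside $\mu_e$, both probabilities are zero. Suppose not, and let $A$ be the thin set of vertices having a child in $B$. The second event has probability $d^{-\#A}$.

By Theorem \ref{free}, there are $d^{\#A}$ embeddings of $E_A=E(B)$ in $K^s$ that agree with $\sigma_0$ on $E$, and the restriction of $\sigma$ is uniformly distributed among them. At most one of them fixes $B$ pointwise. To construct one, add the vertices $u\in A$ in order of increasing level. At each step $z^d-(u-c)$ is irreducible over the field already constructed, and its coefficients are fixed by the embedding already constructed. So that embedding has an extension fixing a chosen child of $u$ in $B$. The extension fixes $\mu_e$, and hence also the other children of $u$ in $B$.
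\end{proof}

\subsection{A sieve for survival}
We now consider functions of a closed set $F\subset T$ containing $b$. Let $I_n(F)$ be $1$ if $F$ meets level $n$, and $0$ otherwise.

\begin{theorem}\label{sieve}
Let $n\geq1$, and let $e>1$ divide $d$. There are functions $Q^+$ and $Q^-$, invariant under automorphisms of the rooted tree $T$, such that
\begin{itemize}
\item[(1)] $Q^-\leq I_n\leq Q^+$;
\item[(2)] $\Ex\,Q^+(\mathcal F_e)\leq16/n$ and $\Ex\,Q^-(\mathcal F_e)\geq1/(dn)$;
\item[(3)] each of $Q^\pm(F)$ has the form $\sum_B\lambda_B\mathbf 1_{B\subset F}$, where $B$ runs over thin sets in levels $\leq n$, and $\sum_B|\lambda_B|\leq d^{3n}$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $\eta=e-1$, and let $Z_\ell$ be the number of vertices of level $\ell$ in the set under consideration. The first three factorial moments of the offspring law of $\mathcal F_e$ are $1$, $\eta$, and $\eta(\eta-1)$. Differentiating the iterates of its generating function shows that those of $Z_\ell$ are $1$, $\eta\ell$, and $\eta(\eta-1)\ell+\frac32\eta^2\ell(\ell-1)$. Hence $\Ex Z_\ell=1$, $\Ex Z_\ell^2=1+\eta\ell$, and
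\[\Ex Z_\ell^3=1+2\eta\ell-\tfrac12\eta^2\ell+\tfrac32\eta^2\ell^2\leq\tfrac32(1+\eta\ell)^2.\]
With $M_\ell=\frac32(1+\eta\ell)\geq3$, it follows that
\begin{equation}\label{third}
\Ex\big[Z_\ell(1-Z_\ell/M_\ell)^2\big]\leq1-\tfrac43+\tfrac23=\tfrac13.
\end{equation}

Take $Q^-=1-(1-Z_n/(1+\eta n))^2$. It is at most $1$, vanishes when $Z_n=0$, and has mean $1/(1+\eta n)\geq1/(dn)$. Each of its monomials involves at most two vertices of level $n$, and its coefficients have absolute sum at most $d^n+d^{2n}\leq d^{3n}$.

To construct $Q^+$, let $X_y$ be the indicator of $y\in F$. For each vertex $u$ put $Q^u_0=1$. For $j\geq1$ put $\ell=2^{j-1}$ and
\begin{equation}\label{recursion}
Q_j^u=\frac{2Z}{M_\ell}+\Big(1-\frac{Z}{M_\ell}\Big)^2\sum_yX_y\,Q_{j-1}^y,\qquad Z=\sum_yX_y,
\end{equation}
where $y$ runs over the descendants $\ell$ levels below $u$. Clearly $Q^u_j\geq0$. We prove three further properties by induction on $j$.

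First, $Q_j^u\geq1$ if $F$ contains a descendant $2^j-1$ levels below $u$. Indeed, some term $X_yQ_{j-1}^y$ is then at least $1$, and $2t+(1-t)^2\geq1$ for all real $t$.

Second, let $m_j$ be the mean of $Q_j^u(\mathcal F_e)$ conditional on $u\in\mathcal F_e$; it does not depend on $u$. Conditioning on the first $\ell$ generations below $u$ and using \eqref{third}, we find
\[m_j\leq\frac{2}{M_\ell}+\frac{m_{j-1}}3\leq\frac83\,2^{-j}+\frac{m_{j-1}}{3}.\]
As $m_0=1$, this gives $m_j\leq8\cdot2^{-j}$.

Third, a monomial in \eqref{recursion} involves at most three vertices lying $\ell$ levels below $u$, possibly multiplied by a monomial of $Q_{j-1}^y$ for one of them. So its vertices, together with their ancestors, form a thin set $B$. Since $F$ is closed, the monomial equals $\mathbf 1_{B\subset F}$. If $s_j$ is the absolute sum of the coefficients of $Q^u_j$, and $D=d^\ell$, then
\[s_j\leq\tfrac23D+(1+D/3)^2D\,s_{j-1}.\]
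Since $\frac23+(1+D/3)^2\leq D^2$ for $D\geq2$, we get $s_j\leq d^{3(2^j-1)}$.

Now take $Q^+=Q_j^b$ with $j$ maximal subject to $2^j-1\leq n$. Then $8\cdot2^{-j}\leq16/n$. The invariance of $Q^\pm$ is clear from the definitions.
\end{proof}

\section{Counting Primes and Proof of the Main Theorem}\label{count}

Implied constants may depend on $K$, $f$, and $b$, but not on $n$ or $x$. We continue to assume that $b$ is admissible until further notice.

Let $S_n$ be the set of primes at which $b$ or $c$ is not integral, or $d\prod_{m=1}^n(f^m(0)-b)$ is not a unit. Since $h(f^m(0))\ll d^m$,
\begin{equation}\label{Sn}
\#S_n\ll\sum_{\q\in S_n}\log N(\q)\ll d^n.
\end{equation}
Outside $S_n$, the polynomials $f^n(z)-b$ and $z^d-1$ have separable reductions. So a prime $\q\notin S_n$ is unramified in $K_n=K(\mu_d,f^{-n}(b))$. Let $\sigma_\q\in G$ restrict to a Frobenius element at $\q$ on $K_n$. Then $e(\sigma_\q)=e(\q)$, and $f^n(z)=b$ is solvable in $k_\q$ if and only if $I_n(F(\sigma_\q))=1$.

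We define a measure $\nu_x$ on $G$. For a number field, it is $\Li(x)$ times the Haar probability measure. For a function field, let $\nu^{(k)}$ be the probability measure on the coset of $\Gamma$ that acts on $\overline\F_q$ by $t\mapsto t^{q^k}$, and put
\[\nu_x=\sum_{k\geq1,\ q^k\leq x}\frac{q^k}{k}\,\nu^{(k)}.\]
In both cases $\nu_x$ is a non-negative combination of the invariant measures on cosets of $\Gamma$, and for large $x$,
\begin{equation}\label{mass}
\nu_x(G)\asymp\nu_x(\{\sigma:e(\sigma)=d\})\asymp\frac{x}{\log x}.
\end{equation}

Call a field \emph{$n$-thin} if it has the form $K(B,\mu_m)$, where $m\mid d$ and $B$ is a thin set in levels $\leq n$. Such a field lies in $K_n$ and has degree at most $d^{3n+1}$ over $K$. Let $\pi_L(x)$ count the primes of $L$ of norm at most $x$. For function fields we set $\theta=1/2$.

\begin{lemma}\label{pit}
Let $n\geq1$, let $L$ be $n$-thin, and put $H=\Gal(K^s/L)$. Then for $x\geq3$,
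\[\frac{\pi_L(x)}{[L:K]}=\nu_x(H)+O(d^nx^\theta\log x).\]
If $K$ is a number field and {\rm (Z)} is not used, there is $\kappa_0>0$ such that this holds with error $O(x\exp(-(\log x)^{1/3}))$ for $n\leq\kappa_0\log\log x$.
\end{lemma}

\begin{proof}
Suppose first that $K$ is a function field. The degree of the Galois extension $K_nE/E$ divides a power of $d$, so $LE/E$ is tame. By \eqref{Sn} and the Riemann--Hurwitz formula, the genus of $L$ satisfies $g_L+1\ll d^n[L:K]$. Let $\F_{q^r}$ be the field of constants of $L$. If $r\nmid k$, then $L$ has no prime of norm $q^k$, and $\nu^{(k)}(H)=0$. If $r\mid k$, then $\nu^{(k)}(H)=1/[LE:E]=r/[L:K]$, and by Weil's theorem \cite[Corollary 5.2.10]{Sti} the number of primes of norm $q^k$ is $rq^k/k+O((g_L+1)q^{k/2})$. Summing over $k$ gives the result.

Now let $K$ be a number field, so that $\nu_x(H)=\Li(x)/[L:K]$. Write $n_L=[L:\Q]$, and let $D_L$ be the absolute value of the discriminant. We claim that
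\begin{equation}\label{rd}
D_L^{1/n_L}\leq C^n
\end{equation}
for a constant $C$. Choose a positive integer $t$ with $tb$ and $tc$ integral. By induction on the level, $ty$ is an algebraic integer for every $y\in T$. Since $|f(z)|>|z|$ for large $|z|$, all conjugates of all $y\in T$ have absolute value at most some constant $C_1$. We obtain $L$ from $K(\mu_m)$ by adjoining at most $3n$ vertices $y$, each after its parent. The different of such a step divides $d(ty)^{d-1}$, so the step multiplies the root discriminant by at most $d(tC_1)^{d-1}$. This proves \eqref{rd}.

By (Z) and the functional equation, the non-trivial zeros of $\zeta_L$ satisfy $1-\theta\leq\operatorname{Re}s\leq\theta$. The number with imaginary part within $1$ of $\gamma$ is $O(\log D_L+n_L\log(|\gamma|+2))$ \cite[Lemma 5.4]{LO}. The explicit formula \cite[Theorem 7.1]{LO}, truncated at height $x$, therefore gives
\[\psi_L(x)=x+O\big(x^\theta\log x\,(\log D_L+n_L\log x)\big)\]
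for the Chebyshev function of $L$, with an absolute constant. By partial summation, $\pi_L(x)=\Li(x)+O(x^\theta(\log D_L+n_L\log x))$. With \eqref{rd}, this proves the first assertion.

For the second we use \cite[Theorem 1.3]{LO}. If $\log x\geq10n_L(\log D_L)^2$, then
\[|\pi_L(x)-\Li(x)|\leq\Li(x^\omega)+O\big(x\exp(-c_1\sqrt{(\log x)/n_L})\big).\]
Here $c_1>0$ is absolute, and the first term is present only if $\zeta_L$ has an exceptional real zero $\omega$. Let $L'$ be the compositum of $L$ with the normal closure of $K(\mu_d)$ over $\Q$. As $L'/L$ is Galois, $\omega$ is a zero of $\zeta_{L'}$ by the Aramata--Brauer theorem. The field $L'$ is reached from $\Q$ by a tower of normal extensions, so Stark's bound (\cite{Stark}; see \cite[Theorem 1.4]{LO}) gives
\[1-\omega\gg\min\big(1/\log D_{L'},\,D_{L'}^{-1/n_{L'}}\big).\]
The proof of \eqref{rd} applies to $L'$ as well. If $\kappa_0$ is small and $x$ is large, then the degrees, root discriminants, and logarithms of the discriminants of $L$ and $L'$ are all at most $(\log x)^{1/10}$. The second assertion follows.
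\end{proof}

\begin{proof}[Proof of Theorem \ref{depth}]
Suppose first that $b$ is admissible. Let $Q_e^\pm$ be the functions of Theorem \ref{sieve}, and define class functions on $G$ by
\[\Phi^\pm(\sigma)=\sum_{e\mid d,\ e>1}\mathbf 1_{e(\sigma)=e}\,Q_e^\pm(F(\sigma)).\]
For $\q\notin S_n$, the indicator of $\q\in R_n$ lies between $\Phi^-(\sigma_\q)$ and $\Phi^+(\sigma_\q)$. Lemma \ref{compare}, Theorem \ref{sieve}, and \eqref{mass} give
\begin{equation}\label{mainterm}
\frac{x}{n\log x}\ll\int\Phi^-d\nu_x\leq\int\Phi^+d\nu_x\ll\frac{x}{n\log x}.
\end{equation}

Let $\Phi$ be either function. By M\"obius inversion, $\mathbf 1_{e(\sigma)=e}$ is a signed sum of the indicators that $\sigma$ fixes $\mu_m$ pointwise, for $m\mid d$. Hence
\[\Phi=\sum_i\lambda_i\mathbf 1_{H_i},\qquad \sum_i|\lambda_i|\ll d^{3n},\]
where $H_i=\Gal(K^s/L_i)$ and each $L_i$ is $n$-thin. Averaging over conjugation, we get $\Phi=\sum_i\lambda_i\chi_i/[L_i:K]$, with $\chi_i$ the permutation character of $G/H_i$. Now $\chi_i(\sigma_\q)$ is the number of primes of $L_i$ of residue degree one over $\q$. Primes of larger residue degree and norm at most $x$ lie over primes of norm at most $\sqrt x$. So by \eqref{Sn},
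\[\sum_{\q\notin S_n,\ N(\q)\leq x}\chi_i(\sigma_\q)=\pi_{L_i}(x)+O\big([L_i:K](d^n+\sqrt x)\big).\]
Lemma \ref{pit} now yields
\[\sum_{\q\notin S_n,\ N(\q)\leq x}\Phi(\sigma_\q)=\int\Phi\,d\nu_x+O(d^{4n}x^\theta\log x).\]
If $n\leq\kappa\log x$ and $4\kappa\log d<1-\theta$, then both this error and $\#S_n$ are $o(x/(\log x)^2)$, and \eqref{mainterm} gives the theorem. Without (Z), the error for $n\leq\kappa_0\log\log x$ is $O(d^{3n}x\exp(-(\log x)^{1/3}))$, which is again $o(x/(\log x)^2)$.

Now assume only that $(f,b)$ is eventually stable, and take $j$ as in Theorem \ref{reduce}. For $\beta\in f^{-j}(b)$, let $g_\beta$ be its minimal polynomial over $K$, and let $R_n^\beta$ be the analogue of $R_n$ for the field $K(\beta)$ and the point $\beta$. Discard the finitely many $\q$ at which $b$ or $c$ is not integral, or some $g_\beta$ has inseparable reduction. For the remaining $\q$, reduction of $\beta$ identifies the primes of $K(\beta)$ of residue degree one over $\q$ with the roots of $g_\beta$ in $k_\q$.

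The $g_\beta$ are the irreducible factors of $f^j(z)-b$. So for $n>j$, we have $\q\in R_n$ if and only if some $R^\beta_{n-j}$ contains a prime of residue degree one over $\q$. Therefore
\[d^{-j}\max_\beta R_{n-j}^\beta(x)-O(\sqrt x)\leq R_n(x)\leq\sum_\beta R^\beta_{n-j}(x)+O(1).\]
The admissible case gives the theorem for $n>j$. For $n\leq j$ the upper bound is trivial, and the lower bound follows from $R_n\supseteq R_{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $x$ is large, and that $\kappa\log d\leq1/2$ in Theorem \ref{depth}. Put $n=\lfloor\kappa\log x\rfloor$. Ignoring finitely many primes, independent of $a_0$, consider $\q$ such that $b$ and $c$ are integral at $\q$, $e(\q)>1$, and $0<v_\q(f^m(a_0)-b)<\infty$ for some $m$.

If $m\geq n$, then $f^{m-n}(a_0)$ is integral at $\q$, being a root of the monic polynomial $f^n(z)-f^m(a_0)$. Its reduction solves $f^n(z)=b$, so $\q\in R_n$. By Theorem \ref{depth} there are $O(x/(\log x)^2)$ such primes of norm at most $x$.

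If $m<n$, we use the fact that $\alpha\in K^*$ has positive valuation at $O(h(\alpha))$ primes. Since $h(f^m(a_0)-b)\ll d^m(1+h(a_0))$, these $m$ account for $O(d^n(1+h(a_0)))$ primes in all, and $d^n\leq\sqrt x$. This proves the theorem. Taking $n=\lfloor\kappa\log\log x\rfloor$ instead gives the version that does not use (Z).
\end{proof}

\section{The Case of $K=\Q$}\label{rational}

\begin{proof}[Proof of Corollary \ref{overQ}]
Some prime divides the numerator of $c$, so $(f,0)$ is eventually stable by \cite[Theorem 5]{HJM}. We check that $O_f(0)$ is infinite. If $c\notin\Z$, the orbit is unbounded at a prime dividing the denominator of $c$. If $c\in\Z$, then $|c|\geq2$, and $|f(c)|>|c|$ because $(d,c)\neq(2,-2)$. Since $|z|>|c|$ implies $|f(z)|>|z|$, the orbit is again infinite. So Theorem \ref{main} applies.

For even $d$, every odd prime $q$ has $e(q)>1$, and (1) follows. For (2), suppose that $e(q)=1$ and that $q$ does not divide the denominator of $c$. Then $f$ permutes $\F_q$, so $q$ divides the non-zero number $f^n(0)$ for some $n\geq1$. The condition $e(q)=1$ says that $q\not\equiv1\pmod p$ for every prime $p\mid d$. The prime number theorem for progressions shows that these $q$ supply the main term in (2), with error $O(x/(\log x)^2)$. Theorem \ref{main} bounds the remaining elements of $P_f(0)$.
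\end{proof}

\begin{proof}[Proof of Corollary \ref{sylvester}]
The substitution $z=w-\frac12$ turns $w^2-w+1$ into $f(z)=z^2+\frac14$. The primes in question form the set $P_f(\frac32,b)$ with $b=-\frac12$. The orbit $O_f(0)$ is $2$-adically unbounded. For $n\geq1$ the numbers $f^n(0)-b$ alternate between $2$ and $3$ modulo $5$, so none of $\pm(f^n(0)-b)$ is a square. By \cite[Theorem 8]{HJM}, every $f^n(z)-b$ is irreducible, as Odoni \cite{Odoni} first showed. Now apply Theorem \ref{main} and Corollary \ref{brun}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bel}
Bella\"iche, J. (2016).
Th\'eor\`eme de Chebotarev et complexit\'e de Littlewood.
{\em Ann. Sci. \'Ec. Norm. Sup\'er. (4)} 49, 579--632.

\bibitem{BGP}
Benjamini, I., O. Gurel-Gurevich, and R. Peled (2012).
On $K$-wise independent distributions and Boolean functions.
arXiv:1201.3261.

\bibitem{CT}
Cureton and Thorner (2026).
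Preprint, Theorem 1.1 and Corollary 1.2, as quoted in \cite{Liu} (reference [CT26] there).

\bibitem{DeMark}
DeMark, D., W. Hindes, R. Jones, M. Misplon, M. Stoll, and M. Stoneman (2019).
Eventually stable quadratic polynomials over $\Q$.
arXiv:1902.09220.

\bibitem{Faltings}
Faltings, G. (1983).
Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern.
{\em Invent. Math.} 73, 349--366.

\bibitem{HJM}
Hamblen, S., R. Jones, and K. Madhu (2015).
The density of primes in orbits of $z^d+c$.
{\em Int. Math. Res. Not.} 2015(7), 1924--1958.
Results are cited from the preprint arXiv:1303.6513, numbered consecutively.

\bibitem{HB}
Heath-Brown, D. R. (2017).
Iteration of quadratic polynomials over finite fields.
{\em Mathematika} 63, 1041--1059.

\bibitem{Hindes}
Hindes, W. (2025).
On the factorization of iterates of $x^d+c$ in large degree.
arXiv:2508.05795.

\bibitem{quaddiv}
Jones, R. (2008).
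The density of prime divisors in the arithmetic dynamics of quadratic polynomials.
{\em J. Lond. Math. Soc. (2)} 78, 523--544.

\bibitem{JL}
Jones, R. and A. Levy (2017).
Eventually stable rational functions.
{\em Int. J. Number Theory} 13, 2299--2318.

\bibitem{LO}
Lagarias, J. C. and A. M. Odlyzko (1977).
Effective versions of the Chebotarev density theorem.
In {\em Algebraic number fields: $L$-functions and Galois properties}, 409--464. London: Academic Press.

\bibitem{Liu}
Liu, B. (2026).
Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis.
arXiv:2610.26835.

\bibitem{Odoni}
Odoni, R. W. K. (1985).
On the prime divisors of the sequence $w_{n+1}=1+w_1\cdots w_n$.
{\em J. London Math. Soc. (2)} 32, 1--11.

\bibitem{OAI}
OpenAI (2026).
The Quasi-Riemann Hypothesis: a zero-free half-plane $\operatorname{Re}s>7/8$.
Preprint, github.com/openai/math.

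\bibitem{Radi}
Radi, S. (2026).
Branch iterated Galois groups with positive fixed-point proportion and positive Hausdorff dimension.
arXiv:2602.13428.

\bibitem{Samuel}
Samuel, P. (1966).
Compl\'ements \`a un article de Hans Grauert sur la conjecture de Mordell.
{\em Publ. Math. IH\'ES} 29, 55--62.

\bibitem{Stark}
Stark, H. M. (1974).
Some effective cases of the Brauer--Siegel theorem.
{\em Invent. Math.} 23, 135--152.

\bibitem{Sti}
Stichtenoth, H. (2009).
{\em Algebraic function fields and codes} (second ed.).
Berlin: Springer-Verlag.

\bibitem{Stoll}
Stoll, M. (1992).
Galois groups over $\Q$ of some iterated polynomials.
{\em Arch. Math. (Basel)} 59, 239--244.

\end{thebibliography}
\end{document}
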